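\documentclass[reqno]{amsart}
\usepackage{mathptmx,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title[Irreducible divisors and special position]{Short proofs for irreducible tropical divisors and points in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}

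\begin{abstract}
We give short proofs of the main results of Gathmann and Schroeter on divisors in tropical moduli spaces. A four-term relation shows that Psi-classes and vital divisors in $\M_{0,n}$ are irreducible, and that local irreducibility of a divisor implies global irreducibility. The latter was known for $n\le6$ and is obtained here for all $n$. We then prove their second description of the locus of points in special position, and read off all weights from one determinant. Their first description is false for some degrees; we give a counterexample and prove a corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

A divisor class on the space $\overline M_{0,n}$ of stable curves is determined by its degrees on the one-dimensional boundary strata. On the tropical side these numbers become weights on the codimension-1 cones of the fan $\M_{0,n}$, and a divisor is irreducible if its support determines its weights up to scaling. Gathmann and Schroeter proved that Psi-classes and vital divisors are irreducible, and that so are all locally irreducible divisors if $n\le6$ \cite[Propositions 2.30, 2.34, 2.36]{GS}. (All references to \cite{GS} are to the arXiv version.) They solve linear systems in coordinates, classify the irreducible divisors of $\M_{0,5}$, and compare eight kinds of local behavior in $\M_{0,6}$.

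In the first part we replace these computations by one observation on maximal blocks of partitions (Lemma \ref{block}). It gives the first two results in a few lines (Proposition \ref{irred}). It also gives the third for all $n$ (Corollary \ref{locglob}), which answers \cite[Question 2.37]{GS}. The four-term relation behind it is not new: it is dual to the relations of Kontsevich and Manin among boundary curves \cite{KM}. The algebraic counterpart of the result on Psi-classes is a case of a theorem of Alexeev \cite[Proposition 4.6]{F}, reproved with conformal blocks by Choi \cite[Theorem 1.1]{C}. We use neither result.

The second part concerns rational plane tropical curves through $n$ points. In \cite[Propositions 3.10 and 3.14]{GS}, two loci of points in special position, called (v1) and (v2), are identified with the push-forwards of $\psi_1+\dots+\psi_n$ and of the codimension-1 skeleton. We prove the statement on (v2) in Proposition \ref{v2}, apart from collinear degrees for which it fails (Remark \ref{collinear}). \emph{The statement on (v1) cannot be proved as it stands}: this locus need not even be closed (Example \ref{counter}). Contrary to \cite[Remark 3.8]{GS}, a curve without a string can move if it has a vertex whose edges are all parallel. Proposition \ref{v1} shows that such degenerate curves are the only obstruction. Its proof keeps the idea from \cite{GS} of moving a string towards a marking, but replaces the algorithm and its case analysis by minimizing a linear function. Finally, the weight formulas of \cite[Corollary 3.30]{GS} all follow from the equation of a wall (Proposition \ref{wall}).

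Several tools of the second part are borrowed. Recovering a curve by intersecting lines is standard \cite{GM1}, and so is adding a cross-ratio to the evaluation map \cite{GM2,GKM}. Moments go back to Mikhalkin \cite{M}, see also \cite{B}, and our linear system is a variant of that of Nishinou and Siebert \cite{NS}. Lemma \ref{pure} supplies a step that \cite{GS} takes for granted. It rests on the known fact that general hyperplane sections tropicalize to Psi-classes (see the introduction of \cite{GLRS}), which we prove in the form needed. No result of \cite{GS} is used.

\section{Irreducible divisors in $\M_{0,n}$}

We first express the balancing condition in terms of partitions, and then deduce the three irreducibility statements.

\begin{definition}[Divisors in $\M_{0,n}$]
For $I\subset\{1,\dots,n\}$ let $\tilde v(I)\in\R^{\binom n2}$ have entry $1$ at the pairs separated by $I$, and $0$ elsewhere. Let $v(I)$ be its class modulo the lineality space, which is spanned by the $\tilde v(\{i\})$. The unimodular fan $\M_{0,n}$ has a cone $\tau$ for each tree with $n$ labeled ends and vertices of valence at least $3$. It is generated by the $v(I)$ for the splits $I|I^c$ at the bounded edges \cite[Section 3]{GKM}, and its span is denoted $V_\tau$.

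As in the treatment of $\M_{0,5}$ and $\M_{0,6}$ in \cite{GS}, a \emph{divisor} is a balanced integer weight function $w$ on the codimension-1 cones of this fan. A divisor $D$ is \emph{irreducible} if no non-zero cycle of the same dimension has support strictly contained in $|D|$. By balancing, such a cycle has constant weight on each cone of $D$. So $D$ is irreducible if every divisor supported in $|D|$ is a rational multiple of $D$. It is \emph{locally irreducible} if, at each of its cones of codimension 2 in $\M_{0,n}$, balancing determines the weights of the adjacent cones of $D$ up to a common factor.
\end{definition}

An $r$-valent vertex partitions the labels into $r$ blocks. In particular, a cone of codimension 1 gives a partition into four blocks.

\begin{lemma}[Four-term relation]\label{relation}
A weight function $w$ is balanced if and only if it depends only on this partition and, for every partition $(A_1,\dots,A_5)$ into five blocks,
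\begin{equation}\label{four}
 w_{12}+w_{34}=w_{13}+w_{24},
\end{equation}
where $w_{ij}$ is the weight of the partition obtained by merging $A_i$ and $A_j$.
\end{lemma}

\begin{proof}
Let $\tau$ have codimension 2, and consider a vertex with blocks $A_1,\dots,A_r$, where $r=4$ or $5$. Sending the unit vector $e_{ij}$ to $\sum_{k\in A_i,\,l\in A_j}e_{kl}$ takes the rays $v(I)$ of $\M_{0,r}$ to the normal vectors modulo $V_\tau$ that resolve this vertex. Keeping one label from each block defines a projection that undoes this map and kills both $V_\tau$ and the normal vectors from other vertices. So, as in \cite{GS}, balancing at $\tau$ means balancing at the origin of $\M_{0,r}$ for each vertex separately.

For $r=4$ the three rays span a plane and sum to zero, so their weights must agree. This says that $w$ is unchanged by flipping an edge between two 3-valent vertices. Such flips connect all binary trees on a given block, by the general associative and commutative law. Hence the condition is that $w$ depends only on the partition.

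For $r=5$ we have $\tilde v(\{i,j\})=\tilde v(\{i\})+\tilde v(\{j\})-2e_{ij}$. So balancing says that $(w_{ij})$ lies in the lineality space, i.e.\ that $w_{ij}=a_i+a_j$ for some $a_i$. This implies \eqref{four}. Conversely, \eqref{four} for all orderings makes $a_i=\frac12(w_{ij}+w_{ik}-w_{jk})$ a well-defined solution.
\end{proof}

\begin{example}[Skeleton, Psi-classes and vital divisors]
The constant weight $1$ satisfies \eqref{four} and defines the \emph{codimension-1 skeleton}. So does the weight that is $1$ if $\{i\}$ is a block and $0$ otherwise; it defines the \emph{Psi-class} $\psi_i$.

For $2\le|S|\le n-2$, the \emph{vital divisor} $D^S$ is the divisor of the conewise linear function whose value $\phi(I)$ at $v(I)$ is $1$ for $I\in\{S,S^c\}$ and $0$ otherwise. By the definition in \cite{AR}, its weights are
\[ w(A_1,A_2,A_3,A_4)=\sum_{j=2}^4\phi(A_1\cup A_j)-\sum_{j=1}^4\phi(A_j). \]
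This is non-zero exactly on the partitions refining $(S,S^c)$, and is $-1$ if $S$ is a block. \hfill$\circ$
\end{example}

\begin{lemma}[Maximal blocks]\label{block}
Let $D$ be a divisor and $A$ a set of labels. Suppose that no partition of non-zero weight has a block strictly containing $A$. Then all partitions having $A$ as a block have the same weight.
\end{lemma}

\begin{proof}
For $A_1=A$, relation \eqref{four} reads $w_{34}=w_{24}$. So we may move labels between the other three blocks, as long as none becomes empty. Fix two labels $p,q\notin A$. Separate them if necessary, and move all other labels of their blocks into the third. This leads from any partition with block $A$ to $(A,\{p\},\{q\},\text{rest})$.
\end{proof}

\begin{proposition}\label{irred}
All Psi-classes and all vital divisors in $\M_{0,n}$ are irreducible.
\end{proposition}

\begin{proof}
A divisor supported in $|\psi_i|$ is a multiple of $\psi_i$ by Lemma \ref{block} with $A=\{i\}$.

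Let $w$ be a divisor supported in $|D^S|$, and set $T=S^c$. The case $n=4$ is trivial, so assume $|T|\ge3$. By Lemma \ref{block} we can add a multiple of $D^S$ to make $w$ vanish whenever $S$ is a block. For a partition $(S_1,S_2,T_1,T_2,X)$ with $S_j\subset S$ and $T_j\subset T$, the right side of \eqref{four} vanishes, so
\[ w(S_1,S_2,T_1\cup T_2,X)=-w(S_1\cup S_2,T_1,T_2,X). \]
Taking $X\subset T$ shows that $w$ vanishes when $S$ is cut into two blocks. Taking $X\subset S$ then shows it for three blocks. Thus $w=0$.
\end{proof}

\begin{proposition}\label{meet}
For $n\ge5$, any two non-zero divisors $D,D'$ share a codimension-2 cone of $\M_{0,n}$.
\end{proposition}

\begin{proof}
Choose inclusion-maximal blocks $A$ and $A'$ among the partitions occurring in $D$ and $D'$, respectively. By Lemma \ref{block}, every partition with block $A$ occurs in $D$, and likewise for $A'$ and $D'$. Put
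\[ I=A\cap A',\qquad B=A\setminus A',\qquad B'=A'\setminus A,\qquad R=(A\cup A')^c. \]
Both $B\cup R$ and $B'\cup R$ have at least three elements. If $R=\emptyset$, take a tree with two 4-valent vertices, one splitting $B$ and the other splitting $B'$ into three parts.

Otherwise we find a common refinement, with at most five blocks, of a partition in $D$ and one in $D'$. Splitting a block if necessary, this gives a common cone with a 5-valent vertex. Below, subscripts denote any subdivision into non-empty parts, and empty blocks are omitted.
\begin{itemize}
\item If $B=\emptyset$, take $(A,B',R_1,R_2,R_3)$. The case $B'=\emptyset$ is symmetric.
\item If $B,B'\ne\emptyset$ and $|R|\ge2$, take $(I,B,B',R_1,R_2)$.
\item If $|R|=1$ and $I=\emptyset$, take $(B_1,B_2,B_1',B_2',R)$.
\end{itemize}
Finally let $|R|=1$ and $I\ne\emptyset$. For $(I,B,B_1',B_2',R)$ we have $w_{12}\ne0$ in $D$. So by \eqref{four} one of
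\[ (I,B,B',R),\qquad (I\cup B_1',B,B_2',R),\qquad (I,B\cup B_2',B_1',R) \]
occurs in $D$. Each of the first two has a common five-block refinement with $(A',B_1,B_2,R)$. We may therefore assume that the third occurs in $D$, and by symmetry that $(I,B'\cup B_2,B_1,R)$ occurs in $D'$. Both are refined by $(I,B_1,B_1',B_2\cup B_2',R)$.
\end{proof}

\begin{corollary}\label{locglob}
For all $n$, every divisor in $\M_{0,n}$ is connected in codimension 1, and every locally irreducible divisor is irreducible.
\end{corollary}

\begin{proof}
We may assume $n\ge5$. If the maximal cones of $D$ fell into two groups with no common facet, each group would be balanced, contradicting Proposition \ref{meet}. If $D$ is locally irreducible and $Y$ is a divisor supported in $|D|$, the ratio of their weights agrees on adjacent cones of $D$, and so is constant.
\end{proof}

\section{Points in special position for rational plane curves}

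We now describe the two special loci as sets, and afterwards compute the weights. Fix a degree $\Delta=(v_1,\dots,v_{n+1})$ of non-zero vectors in $\Z^2$ with sum zero. Except in Remark \ref{collinear} we assume that they span $\R^2$.

\begin{definition}[Plane curves and special position]
Let $\M=\M^{\rm lab}_{0,n}(\R^2,\Delta)$ be the space of balanced maps $h$ from metric trees to $\R^2$, with $n$ contracted ends $x_i$ (the \emph{markings}) and further ends of directions $v_j$. From now on \emph{end} means non-contracted end. By \cite[Section 4]{GKM}, $\M\cong\M_{0,2n+1}\times\R^2$ is a tropical fan of dimension $2n$, and $\ev=(h(x_1),\dots,h(x_n))$ is integer linear. The edge lengths and the position of one vertex are lattice coordinates on each cone.

The locus (v1) is the set $\Sigma_1$ of all $Q\in\R^{2n}$ with infinite fiber $\ev^{-1}(Q)$. The locus (v2) is the set $\Sigma_2$ of all $Q$ whose fiber is infinite or meets the codimension-1 skeleton $\M_{\rm sk}$.

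For a divisor $Z$ in $\M$, each maximal cone $\sigma$ of $Z$ on which $\ev$ is injective contributes $\ev(\sigma)$ to the \emph{push-forward} $\ev_*Z$, with weight $w_Z(\sigma)\mult(\sigma)$. Here $\mult(\sigma)$ is the index of the image of the lattice of $\sigma$ in its saturation. Push-forwards of cycles along integer linear maps are cycles \cite[Proposition 4.6]{AR}.
\end{definition}

\begin{remark}[Collinear degrees]\label{collinear}
Suppose that $\Delta$ spans only a line. For $n=1$ both loci are empty. For $n\ge2$ both consist of all configurations on a line of that direction, a space of dimension $n+1$. For $n=2$ this is the support of $\ev_*\psi_1$, and the statements of \cite{GS} hold. For $n\ge3$ it has codimension greater than 1, so these degrees have to be excluded.
\end{remark}

\begin{definition}[Regions, strings and degenerate curves]
A vertex is \emph{marked} if a marking is attached to it. Removing the markings and their vertices cuts a curve into \emph{regions}. A \emph{string} is a path between two ends inside a region. An edge at an unmarked vertex is \emph{free} if it leads to an end within the region, and \emph{fixed} otherwise.

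An unmarked vertex is \emph{flat} if the directions of its edges do not span $\R^2$. A curve is \emph{degenerate} if it has a flat vertex or a contracted bounded edge. Let $F$ be the image under $\ev$ of the set of degenerate curves. Then $F\subset\Sigma_1$, since we can stretch a contracted edge or slide a flat vertex along its line.
\end{definition}

\begin{construction}[Resolving vertices, intersecting lines, moments]\label{tools}
We will use the following elementary facts on non-degenerate curves.
\begin{itemize}
\item[(a)] An unmarked vertex of valence $r\ge4$ can be resolved into non-flat 3-valent vertices. Indeed, by balancing no line contains more than $r-2$ of its directions, so there are two disjoint pairs of independent directions. Split off one pair and continue.
\item[(b)] Orient a region towards one of its ends. At each of its vertices the incoming directions span $\R^2$. So the marked points and the lines containing its other ends determine its vertices, one after the other, as intersections of lines. If the vertices are 3-valent and we allow arbitrary real edge lengths, these data can be prescribed freely.
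\item[(c)] Consider a path that runs through unmarked 3-valent vertices into an end. A small parallel shift of its first edge propagates along it: each vertex slides by a non-zero amount along its third edge.
\item[(d)] The \emph{moment} of an oriented edge of direction $u$ is $\det(u,p)$, for any point $p$ on its line. By balancing, the moments of the edges leaving a vertex sum to zero.
\end{itemize}
\end{construction}

The push-forward ignores cones on which $\ev$ is not injective. We check first that no points are lost in this way.

\begin{lemma}[Support of the push-forward]\label{pure}
For $Z=\psi_i$ and for $Z=\M_{\rm sk}$ we have $|\ev_*Z|=\ev(|Z|)$.
\end{lemma}

\begin{proof}
Let $i$ be any of the $2n+1$ labels and $T$ a set of at least three others. Let $Z_{i,T}$ be the set of curves in which the paths from $i$ to $T$ take at least three different edges where they first separate. Our $|Z|$ is a union of such sets and has positive weights. So it suffices to show that $\ev(Z_{i,T})$ has pure dimension $2n-1$.

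We work over the Hahn series field $K=\C((t^{\R}))$. For an irreducible subvariety $Y$ of a torus, the set $\trop Y$ of valuations of its points is polyhedral of pure dimension $\dim Y$, and tropicalization commutes with taking closed images under monomial maps \cite[Theorems 3.2.3 and 3.3.5, Corollary 3.2.13]{MS}. The variety $X=M_{0,2n+1}\times(K^*)^2$ tropicalizes to $\M$ \cite{SS}: if we put $z_i=\infty$, the tree of a point $(z_j)$ records the valuations of the differences $z_j-z_k$. A positive multiple of $\ev$ is induced by a monomial map $\varphi$.

Resolve the star of $\Delta$ by Construction \ref{tools}(a) and mark $n$ of its ends. By (b), $\ev$ is injective on the resulting maximal cone. Hence $\varphi$ is generically finite on $X$. Choose $c\in\C^T$ with sum zero and no other vanishing non-empty subsum, and let $H\subset X$ be the irreducible hypersurface $\sum_{j\in T}c_jz_j=0$. There are infinitely many such $H$, so we may assume that $\varphi$ is generically finite on $H$. Then $\ev(\trop H)$ has pure dimension $2n-1$.

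It remains to see that $\trop H=Z_{i,T}$. Normalize the $z_j$, $j\in T$, to be integral with residues not all equal. The branches in question are then the classes $B\subset T$ of points with a common residue $\zeta_B$. The equation reduces to $\sum_Bc_B\zeta_B=0$, where the subsums $c_B$ are non-zero and add up to zero. It has a solution in distinct $\zeta_B$ exactly if there are at least three classes. Given such a solution, realize the prescribed tree with these residues. Then translate all points of one residue $\zeta_B$ by $-c_B^{-1}\sum c_jz_j$. This has positive valuation, so we obtain a point of $H$ with the same tree.
\end{proof}

\begin{proposition}[The locus (v2)]\label{v2}
We have $\Sigma_2=|\ev_*\M_{\rm sk}|$. In particular, $\Sigma_2$ is the support of a tropical fan of codimension 1.
\end{proposition}

\begin{proof}
An infinite fiber contains a segment in some cone. As translations move the marked points, some edge length varies along this segment. Following its line until a length vanishes, we reach $\M_{\rm sk}$. So $\Sigma_2=\ev(|\M_{\rm sk}|)$, and Lemma \ref{pure} applies.
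\end{proof}

\begin{lemma}[Moving a path]\label{move}
Let $C$ be a curve through $Q\notin F$. Let $\gamma$ be the path between two ends $a$ and $b$, and let $\delta$ be its distance from a nearest marked vertex $V$.
\begin{itemize}
\item[(a)] If $\gamma$ is a string, then $C$ can be deformed in $\ev^{-1}(Q)$ so that $\delta$ strictly decreases.
\item[(b)] If $V$ is the only marked vertex on $\gamma$ and has valence at least $4$, then $C$ can be deformed in $\ev^{-1}(Q)$ so that $\delta$ strictly increases.
\end{itemize}
\end{lemma}

\begin{proof}
In (b) the two edges of $\gamma$ at $V$ are not parallel, since otherwise splitting them off would give a degenerate curve through $Q$.

Keep only the closures of the regions meeting $\gamma$. At each of their marked vertices $V=V_1,\dots,V_k$, replace what was cut off by one marking $x_j$ and one end $y_j$ that restores balancing. This gives a curve $C'$ in a moduli space $\M'$ of $k$-marked plane curves. All $V_j$ are now 3-valent, except that $V$ is 4-valent in (b). A small deformation of $C'$ that fixes the $h(x_j)$ can be glued back into $C$ as long as $x_1$ and $y_1$ share a vertex. When they do, the linear function
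\[ \delta'=\tfrac12\bigl(\dist(x_1,a)+\dist(y_1,b)-\dist(x_1,y_1)-\dist(a,b)\bigr) \]
equals $\delta$. On the two other resolutions of $V$ in (b) we have $\delta'\le0$. It therefore suffices to show that $f=(h(x_1),\dots,h(x_k),\delta')$ maps the star of $\M'$ at $C'$ onto $\R^{2k+1}$. We can then move in a direction with image $(0,-1)$ in (a), or $(0,1)$ in (b).

Resolve the unmarked vertices of $C'$ by Construction \ref{tools}(a), and in case (b) separate $x_1,y_1$ from $\gamma$. This gives a maximal cone $\sigma$ of the star. On its span $V_\sigma$ the $h(x_j)$ can be prescribed freely, and shifting $\gamma$ changes $\delta'$ alone, by Construction \ref{tools}(b) and (c). So $f$ is surjective on $V_\sigma$. Add integer linear coordinates to $f$ until it is bijective there. The push-forward of the star is then a non-zero cycle of full dimension in a vector space. By balancing its weight is constant, so its support is the whole space.
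\end{proof}

\begin{proposition}[The locus (v1)]\label{v1}
We have $\Sigma_1=|\ev_*(\psi_1+\dots+\psi_n)|\cup F$.
\end{proposition}

\begin{proof}
Let $Q\notin F$. By Lemma \ref{pure} we must show that $\ev^{-1}(Q)$ is infinite if and only if it meets some $\psi_i$.

Suppose that a curve through $Q$ has a marked vertex $V_0$ of valence at least 4. Walk from each of the $n+1$ ends towards $V_0$, and stop at the first marked vertex. Two walks stop at the same vertex $V$. If they arrive by the same edge, their ends are joined by a string. If not, $V$ is at least 4-valent, since it equals $V_0$ or has a further edge towards $V_0$. In both cases the fiber is infinite by Lemma \ref{move}.

Now suppose that the fiber meets no $\psi_i$. Then no edge at a marked vertex shrinks to zero within the fiber, so strings persist in limits. The distance from a string to a marked vertex is thus a non-negative linear function on each of finitely many closed polyhedra. If there were a string, this distance would attain a minimum, contradicting Lemma \ref{move}(a).

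So no curve in the fiber has a string. Its markings lie at $n$ distinct 3-valent vertices, since it has no contracted bounded edge. Hence it has $n+1$ regions with one end each. By Construction \ref{tools}(b) it is determined by its combinatorial type, and the fiber is finite.
\end{proof}

\begin{remark}[Generic degrees]
Write $v_I=\sum_{j\in I}v_j$. Suppose that $v_I$ and $v_J$ are independent whenever $I$ and $J$ are disjoint, non-empty and do not exhaust the ends. Then a degenerate curve has a bounded edge with only markings behind it. Contracting an outermost such edge gives a curve in some $\psi_i$. For these degrees $F$ may be dropped, and we recover \cite[Proposition 3.10]{GS} verbatim. The next example shows that in general both that statement and \cite[Corollary 3.11]{GS} fail.
\end{remark}

\begin{example}[The locus (v1) need not be closed]\label{counter}
Let $n=4$ and
\[ \Delta=\bigl((1,0),(0,1),(1,1),(1,-5),(-3,3)\bigr). \]
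The sums $v_I$ for $\emptyset\ne I\subset\{1,2,3,4\}$ are non-zero. The only parallel ones are $v_3=v_{12}=\frac12v_{123}$ and $v_{34}=v_{124}$. Put $Q_i=t_iv_i$, with $t_1,\dots,t_4>0$ linearly independent over $\Q$. Let $Q^\varepsilon$ arise by adding $\varepsilon v_3$ to $Q_1$ and $Q_2$.

For $0<s<\varepsilon<t_3$, take a chain of three vertices at $0$, $sv_3$ and $\varepsilon v_3$, carrying the ends $\{4,5\}$, $\{3\}$ and $\{1,2\}$. With $x_i$ on end $i$, this curve passes through $Q^\varepsilon$ for every $s$. So $Q^\varepsilon\in\Sigma_1$. We claim that $Q\notin\Sigma_1$.

Let $C$ pass through $Q$. As the $Q_i$ are distinct, no two markings share a vertex and no bounded edge is contracted. By the choice of the $t_i$, a relation $\sum\det(u_i,Q_i)=0$ with $u_i\in\Q^2$ forces each $u_i$ to be a multiple of $v_i$.

A bounded region gives such a relation by Construction \ref{tools}(d). The sets $I_i$ of ends behind its boundary markings $x_i$ would then partition $\{1,\dots,5\}$, with $v_{I_i}$ parallel to $v_i$. Inspecting the block containing $5$ leaves only $I_1=\{1\}$, $I_2=\{2\}$, $I_3=\{3,4,5\}$. The region would be a tripod centered at $0$ with directions $v_1,v_2,-v_3$, which misses $Q_3$. So no region is bounded. Counting regions, we see that $C$ lies in no $\psi_i$ and that each region has exactly one end.

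A flat vertex would split the ends as $\{4,5\},\{3\},\{1,2\}$, so $C$ would be a chain as above. Two of its edges are fixed, and their moments are rationally proportional. Hence each marking $x_i$ bounding the region behind them lies on an edge parallel to $v_i$. The branches $\{3\}$ and $\{4,5\}$ can then only be fixed by $x_3$. So the branch $\{1,2\}$ is fixed by $x_1$ and $x_2$ on the ends $1$ and $2$. These ends thus start at $0$, and the ends $4$ and $5$ start at a negative multiple of $v_3$. Such a curve misses $Q_4$.

Thus $Q\notin\Sigma_1$ by Proposition \ref{v1}. In particular, $\Sigma_1$ is not the support of any cycle. \hfill$\circ$
\end{example}

It remains to compute the weights. Let $\sigma$ be a cone of codimension 1 on which $\ev$ is injective, and let $P$ be the $2n\times(2n-1)$ matrix of $\ev$ on $\sigma$. The index $\mult(\sigma)$ is the gcd of the maximal minors of $P$, i.e.\ of the coefficients of the linear form
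\[ L(Q)=\det(P\,|\,Q). \]

\begin{remark}[The three types]
The curves of $\sigma$ are non-degenerate. Their markings lie at distinct vertices, since $\ev(\sigma)$ has codimension 1. Let $W$ be the 4-valent vertex. By Construction \ref{tools}(c), a string avoiding $W$ could be moved. An unmarked $W$ could be moved as well if it had three free edges, or two free and two parallel fixed ones. There are $n+2$ regions if $W$ is marked, and $n+1$ otherwise. This leaves the three types of \cite{GS}:
\begin{itemize}
\item[(A)] $W$ is marked, and one region $R$ is bounded;
\item[(B)] $W$ lies in a region $R$ with one end, and has fixed edges of directions $e_1,e_2,e_3$;
\item[(C)] $W$ lies on the string of a region with two ends, and has fixed edges of directions $e_1,e_2$; one region $R$ is bounded.
\end{itemize}
All other regions have one end. We let the $e_j$ point towards $W$, numbered so that $e_1$ and $e_2$ are independent.

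For a marking $x_i$ on the boundary $\partial R$, let $u_i$ be the direction of the edge leading from it into $R$. In type (B) let $J_j\subset\partial R$ consist of the markings behind $e_j$. Finally, let $\Pi$ be the product, over all unmarked 3-valent vertices, of the multiplicities $|\det(u,u')|$, where $u,u'$ are two of the adjacent directions.
\end{remark}

\begin{proposition}[Equation of a wall]\label{wall}
Put $\mu(J)=\sum_{x_i\in J}\det(u_i,Q_i)$. Then
\[ \pm L(Q)=\Pi\cdot\begin{cases}
 \mu(\partial R)&\text{in type (A)},\\
 \det(e_2,e_3)\,\mu(J_1)+\det(e_3,e_1)\,\mu(J_2)+\det(e_1,e_2)\,\mu(J_3)&\text{in type (B)},\\
 \det(e_1,e_2)\,\mu(\partial R)&\text{in type (C)}.
\end{cases} \]
\end{proposition}

\begin{proof}
Take all vertex positions and all lengths $\ell_E$ as unknowns. Impose $h(x_i)=Q_i$, and $h(V')-h(V)=\ell_Eu_E$ for each bounded edge $E$ from $V$ to $V'$ with direction $u_E$. Eliminating all positions but one along the tree uses only unit pivots, so the augmented determinant of this system is $\pm L(Q)$. We now eliminate in another order, starting with the marked vertices.

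Set aside one edge $E_0$: the third fixed edge at $W$ in type (B), and any edge of $R$ otherwise. Orient the other edges towards the end of their region, or towards $E_0$ in a bounded region. In the region with two ends, orient the string away from $W$ and the rest towards the string. Every bounded edge other than $E_0$ now enters an unmarked vertex, and every unmarked vertex has exactly two incoming edges, say of directions $u,u'$.

The four equations of these two edges, in their lengths and the position of the vertex, have determinant $\pm\det(u,u')$. So without $E_0$ the system is square and block triangular. Its determinant is $\pm\Pi$ in type (A) and $\pm\Pi\det(e_1,e_2)$ otherwise. Substitute its solution into the two equations of $E_0$, which runs from $V$ to $V'$, say. Up to sign, $L(Q)$ is this determinant times
\[ \det\bigl(u_{E_0},h(V)-h(V')\bigr). \]
Since moments add up, this factor is $\mu(\partial R)$ in types (A) and (C). In type (B) it is $\mu(J_3)-\det(e_3,h(W))$. The claim then follows from $\det(e_j,h(W))=\mu(J_j)$ for $j=1,2$ and the identity $\det(e_2,e_3)e_1+\det(e_3,e_1)e_2+\det(e_1,e_2)e_3=0$.
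\end{proof}

\begin{corollary}[Weights]
Let $w_i$ be the gcd of the coordinates of $u_i$. For every divisor $Z$ in $\M$, the weight of $\ev_*Z$ at a general point is the sum of $w_Z(\sigma)\mult(\sigma)$ over the cones $\sigma$ as above whose image contains the point, where
\[ \mult(\sigma)=\Pi\cdot\begin{cases}
 \gcd\{w_i:x_i\in\partial R\}&\text{in type (A)},\\
 \gcd\{w_i\,|\det(e_k,e_l)|:x_i\in J_j,\ \{j,k,l\}=\{1,2,3\}\}&\text{in type (B)},\\
 |\det(e_1,e_2)|\cdot\gcd\{w_i:x_i\in\partial R\}&\text{in type (C)}.
\end{cases} \]
\end{corollary}

\begin{proof}
Each $Q_i$ occurs in at most one term of Proposition \ref{wall}, and the coefficients of $\det(u_i,Q_i)$ have gcd $w_i$.
\end{proof}

\end{document}
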